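\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hh}{\widehat h}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Bounded height in pencils in positive characteristic]{Bounded height in pencils of abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

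\begin{document}
\begin{abstract}
We answer the question of Amoroso, Masser and Zannier on bounded height in pencils of abelian varieties when the ground field is a one-variable function field of positive characteristic. The pencil may be non-isotrivial and non-ordinary, and the subvariety is arbitrary. Factors defined over the constant field are excluded, and we show that the statement can fail for them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a pencil of abelian varieties, a subvariety of its total space, and a finitely generated group of sections. Over a function field of positive characteristic, we prove that the sections not contained in the subvariety meet it only above parameters of bounded height, under two conditions on constants. Amoroso, Masser and Zannier proved the corresponding statement for tori over $\overline\bQ$ and asked for its abelian analogue. The main difficulty in characteristic $p$ is that the parameters can be arbitrarily inseparable. We control this by an estimate for orders of contact.

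\subsection{Pencils and heights}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $K$ is the function field of a curve over $k$. Let $C$ be a smooth projective geometrically connected curve over $K$, and put $F=K(C)$. Fix algebraic closures $\overline K\subset\overline F$ and a Weil height $h$ on $C(\overline K)$ attached to an ample divisor.

An abelian variety $A$ over $F$ extends to an abelian scheme over a dense open subset $C^\circ\subset C$. For $t\in C^\circ(\overline K)$, a point $\gamma\in A(F)$ has a specialization $\gamma(t)$. For a closed subset $V\subset A$, let $V_t$ be the fiber of its closure.

Let $\kappa\subset\overline F$ be algebraically closed. We say that $A$ \emph{has no factor over $\kappa$} if no nonzero abelian subvariety of $A_{\overline F}$ is isogenous to an abelian variety defined over $\kappa$. Equivalently, the $\overline F/\kappa$-trace of $A$ vanishes.

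Every abelian variety over $\overline F$ carries N\'eron--Tate heights relative to $\overline F/\overline K$. A subgroup $\Gamma\subset A(F)$ is \emph{constant-free} if, for every surjective homomorphism $\rho:A_{\overline F}\to A'$, the points of $\rho(\Gamma)$ of height zero are torsion. This is the abelian form of the hypothesis in \cite[Theorem~1.2]{AMZ17}. By the Lang--N\'eron theorem, it is automatic when $A$ has no factor over $\overline K$, that is, when the pencil has no isotrivial part.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that $A$ has no factor over $k$. Let $\Gamma\subset A(F)$ be a finitely generated constant-free subgroup, and let $V\subset A$ be closed. Then $h$ is bounded on the set
\[
 \{t\in C^\circ(\overline K):\gamma(t)\in V_t\text{ for some }\gamma\in\Gamma\setminus V(F)\}.
\]
\end{theorem}

There is no restriction on the degree or the separability of $t$, on the rank of $\Gamma$, or on the Newton polygon of $A$. The hypothesis on factors over $k$ cannot be dropped, and the toric theorem of \cite{AMZ17} is false in characteristic $p$; see \S\ref{sec:examples}.

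Two situations are singled out in \cite[\S2.3]{AMZ17}: a non-isotrivial pencil of curves in their Jacobians, and multiples of the points of a curve in a fixed abelian variety. Theorem~\ref{thm:main} applies to both.

\begin{corollary}\label{cor:curves}
Let $X/F$ be a smooth projective curve of genus at least two, embedded in its Jacobian $J$ by a divisor of degree one. Suppose that $J$ has no factor over $\overline K$. If $h(t)$ is sufficiently large, then every point of $X_t$ that specializes a point of $J(F)$ specializes a point of $X(F)$. In particular, for such $t$, the map $X(F)\to X_t(K(t))$ is surjective whenever $J(F)\to J_t(K(t))$ is.
\end{corollary}

\begin{corollary}\label{cor:multiples}
Let $A/\overline K$ have no factor over $k$, let $X\subset A$ be an integral curve whose differences generate $A$, and let $V\subset A$ be closed. The points $P\in X(\overline K)$ such that $nP\in V$ for some integer $n$ with $nX\not\subset V$ have bounded height.
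\end{corollary}

The question in \cite{AMZ17} was posed over $\overline\bQ$. We do not settle that case. Our proof uses an ultraproduct and gives no explicit bound.

\subsection{Related results}

When $V$ is the origin, Theorem~\ref{thm:main} is Silverman's specialization theorem \cite{Sil83}, whose toric counterpart is due to Bombieri--Masser--Zannier \cite{BMZ99}. Beukers \cite{Beu97} bounded the heights of the solutions of $t^n+(1-t)^n=1$, where the subvariety is not a coset. Amoroso--Masser--Zannier \cite[Theorem~1.2]{AMZ17} treated all subvarieties of tori by Thue's method.

In the abelian case they consider the Jacobians of $y^2=x^6+x+t$. They observe that it is already difficult to find infinitely many parameters outside the exceptional set, which Flynn achieved for this pencil in the appendix to \cite{MZ15}. For two curves in a fixed abelian variety of dimension at least three in characteristic zero, Barroero--Dill--K\"uhne \cite{BDK26} recently described the points of the first curve having a multiple on the second. Their proof uses a height inequality of Vojta type.

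Our main external input is Hrushovski's theorem on infinitely $p$-divisible points \cite{Hru96}. The study of these points in the Mordell--Lang problem goes back to Abramovich--Voloch \cite{AV92}, and parallels Buium's work in characteristic zero \cite{Bui92}. From Hrushovski's theorem we deduce a bound for the height of a point in terms of the genus of its field of definition. For points on curves, such bounds are due to Szpiro \cite{Szp81} and Kim \cite{Kim97}. In Section~\ref{sec:isogenies} we rigidify an isogeny class by fixing its $p$-divisible group, as in Oort's theory of central leaves \cite{Oor04}. The descent in Section~\ref{sec:contact} is a Hasse-derivative form of the classical argument with logarithmic derivatives; compare \cite{Ax72}.

\subsection{Plan of proof}

Regard $F$ as the function field of a surface over $k$. A parameter $t$ is then a curve $T$ on this surface. If $d$ is its projective degree and $D$ is its degree over the base, then $h(t)$ is essentially $d/D$. Let $H$ be the height of $\gamma$, and let $x$ be the restriction of $\gamma$ to $T$. If the theorem fails, Section~\ref{sec:curves} gives a sequence with
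\[
 D=o(d),\qquad d=O(H),\qquad Hd=O(\deg x).
\]
We contradict these estimates by proving that $\deg x=O(Dd)+o(Hd)$.

Suppose first that no fixed algebraic function becomes an arbitrarily high $p$-power on the curves $T$. Section~\ref{sec:height} then gives $\deg x=O(g(T)+d)$, and the genus $g(T)$ is $O(Dd)$.

Otherwise the curves $T$ are tangent, to increasing order, to the fibers of a fibration of the surface. We show that $A$ and $V$ descend to the base of this fibration, up to isogeny and translation. Section~\ref{sec:contact} shows that the order of tangency is at most a constant times the degree of inseparability of $\gamma$ along the fibers. Section~\ref{sec:isogenies} shows that this degree is $o(H)$. We can therefore apply the height inequality after descending by a Frobenius map of degree $q=o(H)$. This multiplies the bound by $q$, but the tangency improves the genus bound to $O(Dd/q+d)$.

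\subsection{Notation and terminology}

Fix a nonprincipal ultrafilter on the positive integers. The words ``almost all $i$'', all limits, and the symbols $O$ and $o$ refer to it. We write $\prod^*$ for ultraproducts.

The \emph{locus} of a point over a field $R$ is its Zariski closure over $R$. A point of $V$ is \emph{generic} over $R$ if its locus is $V_R$. Abelian subvarieties and homomorphisms of abelian varieties do not change under extension of algebraically closed fields. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $V\subset A$ is geometrically integral with finite stabilizer, $x$ is a generic point of $V$, and $B$ is an abelian subvariety with $x+B\subset V$, then $B=0$.
\end{itemize}
Indeed, the closed set $\{v:v+B\subset V\}$ is defined over the algebraic closure of the ground field and contains $x$. It therefore equals $V$.

\section{Specialization to curves}\label{sec:curves}

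We translate heights into degrees on curves, and establish the elementary estimates for these degrees and for the genus.

\subsection{Degrees and canonical heights}\label{sec:degrees}

Let $S$ be a smooth projective variety over $k$ with an ample divisor $M$. A \emph{generic sequence} consists of nonconstant morphisms $f_i:T_i\to S$ from smooth projective curves, such that each dense open subset of $S$ meets $f_i(T_i)$ for almost all $i$. Put
\[
 d_i=\deg f_i^*M,\qquad g_i=g(T_i).
\]
Pullback embeds $k(S)$ in $\prod^*k(T_i)$. A fixed element of $k(S)$ has degree $O(d_i)$ as a function on $T_i$.

Let $A$ be an abelian variety over $k(S)$, with a projectively normal embedding in $\bP^N$ given by a symmetric line bundle. We write $A(k(T_i))$ for the points of its specialization to $k(T_i)$. Such a point $x$ defines a morphism $T_i\to\bP^N$. Let $\deg x$ be its degree, and put $\hh_i(x)=\lim_n4^{-n}\deg(2^nx)$. Uniformly in $x$,
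\begin{equation}\label{eq:tate}
 \hh_i(x)=\deg x+O(d_i).
\end{equation}
Indeed, duplication is given by quartic forms without common zero on $A$. Their coefficients, and those in the associated Nullstellensatz identities, have degree $O(d_i)$ on $T_i$. Hence $\deg(2x)=4\deg x+O(d_i)$, which gives \eqref{eq:tate}.

It follows that $\deg x+d_i$ changes by a bounded factor when we apply a fixed translation or a fixed homomorphism with finite kernel.

\subsection{Horizontal curves}

Now let $S$ be a smooth projective surface with function field $F$. Fix $u\in K\setminus k$, and choose $S$ so that $u$ defines a morphism $S\to\bP^1$. Let $\Phi$ be the class of a fiber. A \emph{horizontal sequence} consists of normalizations $T_i$ of integral curves on $S$ such that
\[
 D_i:=\Phi\cdot T_i\geq1,\qquad d_i\longrightarrow\infty.
\]
Such a sequence is generic.

We will often replace $F$ by a finite extension, possibly inseparable. We then replace $S$ by a smooth projective model dominating it, and $T_i$ by a curve above it. This changes $d_i$, $D_i$ and the degrees of points by bounded factors. For $d_i$, use that the pullback of $M$ is big.

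Let $\Gamma\subset A(F)$ be finitely generated, and fix a Euclidean norm on $\Gamma\otimes\bR$. For a sequence $\gamma_i\in\Gamma$, put
\[
 H_i=1+|\gamma_i|^2,\qquad x_i=\gamma_i|_{T_i},\qquad x=(x_i)\in A\bigl(\textstyle\prod^*k(T_i)\bigr).
\]
The second part of the next lemma is Silverman's limit theorem \cite{Sil83}. We include a proof valid in characteristic $p$.

\begin{lemma}\label{lem:specialization}
Let $(T_i)$ be a horizontal sequence.
\begin{enumerate}
\item If $V\subset A$ is closed, $\gamma_i\notin V(F)$, and $x\in V$, then $d_i=O(H_i)$. In particular, $H_i\to\infty$.
\item If $\Gamma$ is constant-free and $D_i=o(d_i)$, then $H_id_i=O(\deg x_i+d_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational map $\gamma_i:S\dashrightarrow\bP^N$ is given by sections of a divisor $\Delta_i$ with no common component. The number $\Delta_i\cdot M$ is the Weil height of $\gamma_i$ for the polarization $M$, so it is $O(H_i)$. Fix finitely many forms defining $V$, and a divisor $\Delta$ bounding the poles of their coefficients. One of these forms $P$ does not vanish at $\gamma_i$. Then $P(\gamma_i)$ is a nonzero section of $(\deg P)\Delta_i+\Delta$ vanishing along $T_i$. Intersecting with $M$ proves~(1).

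For~(2), fix $\gamma\in\Gamma$, and blow up $S$ so that $\gamma$ becomes a morphism. Let $L_\gamma$ be the pullback of $\mathcal O(1)$, and put $a_\gamma=(L_\gamma\cdot\Phi)/(M\cdot\Phi)$. For $\epsilon>0$ and large $n$, the two classes
\[
 \epsilon M\pm(L_\gamma-a_\gamma M)+n\Phi
\]
have positive square and positive intersection with $\Phi$. They are therefore big, and have nonnegative degree on almost all $T_i$. As $D_i=o(d_i)$, we obtain $\deg(\gamma|_{T_i})/d_i\to a_\gamma$. Applying this and \eqref{eq:tate} to the points $2^n\gamma$ gives
\[
 \lim_i\frac{\hh_i(\gamma|_{T_i})}{d_i}=\lim_{n\to\infty}4^{-n}a_{2^n\gamma}.
\]
The right side is a positive multiple of the N\'eron--Tate height relative to $\overline F/\overline K$. Since $\Gamma$ is constant-free, this form is positive definite on $\Gamma\otimes\bR$ by \cite[Theorem~9.15]{Con06}. Pointwise convergence of quadratic forms on a lattice implies uniform convergence on the unit sphere, and~(2) follows.
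\end{proof}

\subsection{The genus of an inseparable curve}

We use Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti09}. If a one-variable function field over $k$ is the compositum of two subfields of indices $n_1,n_2$ and genera $g',g''$, then its genus is at most $n_1g'+n_2g''+(n_1-1)(n_2-1)$.

\begin{lemma}\label{lem:genus}
Let $(T_i)$ be a horizontal sequence, let $w\in F\setminus k$, and let $q_i\geq1$ be powers of $p$. If $w|_{T_i}$ is a $q_i$th power, then
\[
 g_i=O(D_id_i/q_i+d_i).
\]
In particular, we always have $g_i=O(D_id_i)$.
\end{lemma}

\begin{proof}
If $w$ is algebraic over $k(u)$, then it has degree $O(D_i)$ on $T_i$, and we choose any $v\in F$ algebraically independent of $w$. Otherwise take $v=u$. In both cases the product of the degrees of $v$ and $w$ on $T_i$ is $O(D_id_i)$. Both functions are nonconstant on almost all $T_i$, because $d_i\to\infty$. Hence the subfield $k(v,w^{1/q_i})$ of $k(T_i)$ has genus $O(D_id_i/q_i)$.

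We recover $k(T_i)$ by adjoining the coordinates of a fixed affine open subset of $S$. Each coordinate has bounded degree over $k(v,w)$ and degree $O(d_i)$ as a function on $T_i$. By Castelnuovo's inequality, adjoining it multiplies the genus by at most a constant and adds $O(d_i)$.
\end{proof}

\section{Isogenies and Frobenius twists}\label{sec:isogenies}

In characteristic $p$, kernels of isogenies can move in families. We avoid this by choosing suitable members of each isogeny class. All fields in this section are algebraically closed.

By the Dieudonn\'e--Manin classification \cite[Chapter~IV]{Dem72}, every isogeny class of $p$-divisible groups has a representative $G$ defined over $\bF_p$. Fix one in each class. Over an algebraically closed field, $\End(G)$ is a finitely generated $\bZ_p$-module which is independent of the field.

Call an abelian variety \emph{normalized} if its $p$-divisible group is one of these representatives. Every abelian variety is isogenous to a normalized one. If $B_1\to B_2$ is an isogeny of normalized varieties, the $p$-part of its kernel is the kernel of an element of $\End(G)$. Thus the kernel is defined over any algebraically closed field of definition of $B_1$. Moreover, as $\End(G)/p^n$ is finite, only finitely many such kernels in $B_1$ have order below a given bound.

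\begin{lemma}\label{lem:common}
Let $k_1,k_2\subset\Omega$ be algebraically closed fields of characteristic $p$. If abelian varieties $B_1/k_1$ and $B_2/k_2$ are isogenous over $\Omega$, then they are isogenous to an abelian variety defined over $k_1\cap k_2$.
\end{lemma}

\begin{proof}
We may assume that both are normalized. The kernel of an isogeny $B_1\to B_2$ is defined over $k_1$, so $(B_2)_\Omega$ has a model over $k_1$. Choose a polarization and a full level structure on $B_2$, of level at least three and prime to $p$. These are defined on the model over $k_1$ as well. The corresponding point of the fine moduli scheme is rational over both fields, hence over their intersection.
\end{proof}

For a curve $Y$, let $\Fr^c:Y\to Y^{(p^c)}$ be the relative Frobenius of degree $p^c$.

\begin{lemma}\label{lem:twists}
Let $\kappa\supset k$ be algebraically closed, let $Y/\kappa$ be a smooth projective curve, and let $A/\kappa$ have no factor over $k$. For every $m$, there are only finitely many $c$ admitting a nonconstant morphism $Y^{(p^c)}\to A$ of degree at most $m$.
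\end{lemma}

\begin{proof}
Suppose that there are infinitely many. Passing to a quotient of $A$ and an infinite set of $c$, we may assume that $A$ is simple and normalized. Let $J$ be the Jacobian of $Y$, and choose an isogeny $\prod_jB_j\to J$ with each $B_j$ simple and normalized. The morphisms induce nonzero homomorphisms $\varphi_c:J^{(p^c)}\to A$. For some $B=B_j$, the composite $B^{(p^c)}\to A$ is an isogeny for infinitely many $c$.

These isogenies have bounded degree. Indeed, let $\Theta$ be the principal polarization of $J^{(p^c)}$. The eigenvalues of $\varphi_c^*\mathcal O(1)$ with respect to $\Theta$ are nonnegative, and their sum is the degree of this bundle on $Y^{(p^c)}$. Hence $m'\Theta-\varphi_c^*\mathcal O(1)$ is nef for a fixed $m'$. The top self-intersection of the pullback of $\Theta$ to $B^{(p^c)}$ is independent of $c$, which gives the bound.

There are consequently isogenies $A\to B^{(p^c)}$ of bounded degree. Both varieties are normalized, so finitely many kernels occur. Thus infinitely many of the $B^{(p^c)}$ are isomorphic. Fix a polarization of $B$. An abelian variety has finitely many polarizations of a given degree up to automorphism \cite{NN81}. Therefore two distinct Frobenius twists of the moduli point of $B$ coincide. It follows that $B$ is defined over $\overline\bF_p\subset k$, contrary to the hypothesis on $A$.
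\end{proof}

\section{A height inequality}\label{sec:height}

We bound the degree of a generic point of a subvariety by the genus of its field of definition. The bound holds when no nonconstant algebraic function on the base becomes an arbitrarily high $p$-power.

\subsection{Infinitely divisible points}

For a separably closed field $E$ of characteristic $p$, the field $E^{p^\infty}=\bigcap_jE^{p^j}$ is algebraically closed. Put $p^\infty A(E)=\bigcap_jp^jA(E)$. We use the following part of the statement from which Hrushovski deduces the Mordell--Lang theorem; see \cite[proof of Theorem~1.1]{Hru96} and the exposition \cite{Bou98}.

\begin{theorem}[Hrushovski]\label{thm:hrushovski}
Let $E$ be an $\aleph_1$-saturated separably closed field with $[E:E^p]=p$. Let $A/E$ be an abelian variety, and let $Z\subset A$ be geometrically integral with finite stabilizer. Suppose that a coset of $p^\infty A(E)$ in $A(E)$ meets $Z$ in a Zariski dense set. Then the abelian subvariety generated by $Z-Z$ is isogenous over $\overline E$ to an abelian variety defined over $E^{p^\infty}$.
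\end{theorem}

Let $T_i\to S$ be a generic sequence as in \S\ref{sec:degrees}, and put
\begin{equation}\label{eq:kappa}
 E=\textstyle\prod^*k(T_i)^{\sep},\qquad \kappa=\overline{k(S)}\cap E^{p^\infty},
\end{equation}
where the algebraic closure is taken in $\overline E$. The field $E$ satisfies the assumptions of Theorem~\ref{thm:hrushovski}, and $\kappa$ is algebraically closed. For the rest of this section, $A$ is an abelian variety over $k(S)$, and $V\subset A$ is geometrically integral with finite stabilizer.

\begin{lemma}\label{lem:locus}
Let $k(S)\subset R\subset E$ be a field with $E/R$ separable. Let $x\in V(E)$ be generic over $k(S)$, and suppose that $x\in A(R)+p^jA(E)$ for every $j$. Let $Z$ be the locus of $x$ over $R^{\sep}$. Then the abelian subvariety generated by $Z-Z$ is isogenous to an abelian variety defined over $\kappa$.
\end{lemma}

\begin{proof}
The extension $E/R^{\sep}$ is regular, so loci of $E$-points over $R^{\sep}$ are geometrically integral. Write $x=a_j+p^jy_j$ with $a_j\in A(R)$ and $y_j\in A(E)$. Let $Y_j$ be the locus of $y_j$ over $R^{\sep}$. Then $a_j+p^jY_j=Z$, and $Y_j(E)$ is dense in $Y_j$ because $E$ is separably closed. Thus $Z\cap(x+p^jA(E))$ is dense in $Z$ for each $j$.

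These sets decrease with $j$. By saturation, their intersection contains a point outside any prescribed proper closed subset of $Z_E$. Hence $Z\cap(x+p^\infty A(E))$ is dense. The stabilizer of $Z$ is finite by $(*)$, so Theorem~\ref{thm:hrushovski} applies. The abelian subvariety generated by $Z-Z$ is defined over $\overline{k(S)}$, and Lemma~\ref{lem:common} finishes the proof.
\end{proof}

\subsection{Functions of small degree}

Fix a prime $\ell\neq p$.

\begin{proposition}\label{prop:height}
Suppose that $A$ has no factor over $k$, that $A[\ell]$ is rational over $k(S)$, and that $\kappa=k$. Let $x_i\in V(k(T_i))$ be points such that $x=(x_i)$ is generic in $V$ over $k(S)$. Then
\[
 \deg x_i=O(g_i+d_i).
\]
\end{proposition}

\begin{proof}
Choose a power $m_i$ of $\ell$ with $m_i\equiv1\pmod{p^i}$ and $m_i^2\geq\hh_i(x_i)$. Choose $y_i\in A(k(T_i)^{\sep})$ with $m_iy_i=x_i$, and put $y=(y_i)$. Then
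\begin{equation}\label{eq:congruent}
 x-y\in p^jA(E)\qquad\text{for every }j.
\end{equation}
Let $\widetilde T_i\to T_i$ be the cover with function field $k(T_i)(y_i)$. Let $n_i$ be its degree, and put $\sigma_i=n_i(g_i+d_i)$. Since $A[\ell]$ is rational, the Galois closure of this cover has degree a power of $\ell$, so the cover is tame. It is \'etale above an open subset of $S$ where $A$ has good reduction, hence outside $O(d_i)$ points of $T_i$. The Riemann--Hurwitz formula gives $g(\widetilde T_i)=O(\sigma_i)$. By \eqref{eq:tate} on $\widetilde T_i$, we also have $\deg y_i=O(\sigma_i)$.

Consider the field
\[
 R=\bigl\{(r_i)\in\textstyle\prod^*k(\widetilde T_i):\deg r_i=O(\sigma_i)\bigr\}\subset E.
\]
It contains $k(S)$, and $y\in A(R)$. We claim that $E/R$ is separable.

A nonconstant function $z_i$ of least degree on $T_i$ is separating and has degree at most $g_i+1$. Thus $z=(z_i)$ belongs to $R\setminus E^p$. On $\widetilde T_i$, counting the poles of $dr$ and the zeros of $dz_i$ gives
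\[
 \deg(dr/dz_i)\leq2\deg r+2\deg z_i+2g(\widetilde T_i).
\]
So the derivation $\theta=z\,d/dz$ preserves $R$. Write $r\in R$ as $r=\sum_{j<p}s_j^pz^j$ with $s_j\in\prod^*k(\widetilde T_i)$. The summands are eigenvectors of $\theta$ with distinct eigenvalues in $\bF_p$. Each therefore lies in $R$, and hence so does each $s_j$. Thus $z$ is a $p$-basis of $R$ which is not a $p$th power in $E$. This proves the claim.

By \eqref{eq:congruent}, Lemma~\ref{lem:locus} applies. As $\kappa=k$ and $A$ has no factor over $k$, the locus of $x$ over $R^{\sep}$ is a point. The affine coordinates of $x$ therefore satisfy monic equations over $R$, and have degree $O(\sigma_i)$ on $\widetilde T_i$. Dividing by $n_i$ gives the result.
\end{proof}

\section{Orders of contact}\label{sec:contact}

We study morphisms from a curve to an abelian variety which have increasing contact with a subvariety. Their Taylor expansions converge to a formal arc in the subvariety.

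In this section, $\kappa\supset k$ is any algebraically closed field, $A$ is an abelian variety over $\kappa$, and $Y$ is a smooth projective curve over $\kappa$. The \emph{order of contact} of $\gamma:Y\to A$ with $V\subset A_{\kappa(Y)}$ at $t$ is the least order of vanishing at $t$ of fixed equations of $V$ evaluated at $\gamma$. Here the homogeneous coordinates of $\gamma$ are taken regular and not all zero at $t$.

A nonconstant $\gamma$ factors uniquely as $\psi\circ\Fr^c$, where $\psi:Y^{(p^c)}\to A$ has nonzero differential. We call $c$ the \emph{exponent} of $\gamma$. Some invariant form on $A$ pulls back under $\psi$ to a nonzero regular differential, whose zeros have order at most $2g(Y)-2$. Therefore
\begin{equation}\label{eq:order}
 \psi\text{ is nonconstant modulo }z^{2g(Y)}
\end{equation}
for a local parameter $z$ at any point.

\subsection{Descent of a locus}

Let $\kappa^*$ be the ultrapower of $\kappa$, and put $L=\kappa^*((z))$. A sequence in $\kappa[[z]]$ has a coefficientwise limit in $\kappa^*[[z]]$, compatibly with the ring operations. Let $\tau:L\to L[[\varepsilon]]$ be the homomorphism $f(z)\mapsto f(z+\varepsilon)$. Its field of invariants is $\kappa^*$.

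\begin{lemma}\label{lem:descent}
Let $\kappa\subset R\subset L$ be a field with $\tau(R)\subset R[[\varepsilon]]$. Let $y\in A(L)$, and suppose that $\eta=\tau(y)-y$ belongs to $A(R[[\varepsilon]])$. Let $Z$ be the locus of $y$ over $R$, and let $Z^\tau$ be its base change by $\tau$ to $R'=R((\varepsilon))$. Then
\[
 Z^\tau=Z_{R'}+\eta,
\]
and $Z_L-y$ is defined over $\kappa^*$.
\end{lemma}

\begin{proof}
Comparing coefficients shows that $L$ and $R'$ are linearly disjoint over $R$ in $L((\varepsilon))$. Hence the locus of $y$ over $R'$ is $Z_{R'}$. Since $y+\eta\in Z^\tau$, we have $Z_{R'}+\eta\subset Z^\tau$. These subschemes have the same Hilbert polynomial, so they coincide.

It follows that $Z_L-y$ has the same base change under the inclusion $L\subset L((\varepsilon))$ and under $\tau$. The reduced echelon basis of each graded piece of its homogeneous ideal is then fixed by $\tau$. Its coefficients lie in $\kappa^*$.
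\end{proof}

\subsection{A fixed curve}

\begin{proposition}\label{prop:fixed}
Let $V\subset A_{\kappa(Y)}$ be geometrically integral with finite stabilizer. Let $\gamma_i$ lie in a finitely generated subgroup $\Gamma\subset A(\kappa(Y))$, and let $t_i\in Y(\kappa)$. Suppose that $t=(t_i)$ is generic in $Y$ over $\kappa$, that $(\gamma_i(t_i))$ is generic in $V$ over $\kappa(t)$, and that the order of contact of $\gamma_i$ with $V$ at $t_i$ tends to infinity.
\begin{enumerate}
\item Over $\overline{\kappa(Y)}$, the variety $V$ is a translate of a subvariety defined over $\kappa$.
\item If $V$ is itself defined over $\kappa$ and the $\gamma_i$ are nonconstant, then their exponents tend to infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a separating function $v$ on $Y$, and use $z=v-v(t_i)$ as a local parameter at $t_i$. Taking limits of expansions embeds $R=\kappa(Y)$ in $\kappa^*[[z]]$. The Hasse derivatives with respect to $v$ preserve $R$, so $\tau(R)\subset R[[\varepsilon]]$.

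Let $y\in A(\kappa^*[[z]])$ be the limit of the expansions of the $\gamma_i$. It lies on $V$ by the assumption on contact. Its reduction modulo $z$ is generic in $V$, so its locus over $R$ is $V$.

For each $j$, the class of $\gamma_i$ in the finite group $\Gamma/p^j\Gamma$ is the same for almost all $i$. Hence $y=a_j+p^jy_j$ with $a_j\in\Gamma$ and $y_j\in A(\kappa^*[[z]])$. The point $\tau(y_j)-y_j$ vanishes modulo $\varepsilon$. Since multiplication by $p$ factors through Frobenius,
\[
 \eta=\tau(y)-y\equiv\tau(a_j)-a_j\pmod{\varepsilon^{p^j}}.
\]
Thus $\eta\in A(R[[\varepsilon]])$, and Lemma~\ref{lem:descent} gives $V_L=W_L+y$ with $W$ defined over $\kappa^*$.

The scheme of translations taking $W$ to $V$ is defined over $\kappa^*(Y)\subset L$ and is nonempty. Consequently the fiber $V_s$ is a translate of $W$ for all but finitely many $s\in Y(\kappa^*)$. Choose one such $s$ in $Y(\kappa)$ and another which is generic over $\kappa$. Comparing the two fibers proves~(1).

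If $V$ is defined over $\kappa$, then $V=V^\tau=V+\eta$. As the stabilizer is finite, $\eta$ is a $\kappa$-point. It vanishes modulo $\varepsilon$, so $\eta=0$ and $y$ is constant. Thus $\gamma_i$ is constant at $t_i$ to an order tending to infinity. Together with \eqref{eq:order}, this proves~(2).
\end{proof}

\subsection{Frobenius twists of the curve}

When the exponents tend to infinity, inseparability accounts for the whole order of contact, up to a bounded factor.

\begin{proposition}\label{prop:contact}
Suppose that $A$ has no factor over $k$. Let $V\subset A$ be an integral subvariety over $\kappa$ with finite stabilizer. Let $\gamma_i:Y\to A$ be nonconstant with exponents $c_i\to\infty$, and let $t_i\in Y(\kappa)$ be such that $(\gamma_i(t_i))$ is generic in $V$ over $\kappa$. Then the order of contact of $\gamma_i$ with $V$ at $t_i$ is $O(p^{c_i})$.
\end{proposition}

\begin{proof}
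Put $Y_i=Y^{(p^{c_i})}$ and $s_i=\Fr^{c_i}(t_i)$, and write $\gamma_i=\psi_i\circ\Fr^{c_i}$. If the conclusion fails, the order of contact of $\psi_i$ with $V$ at $s_i$ tends to infinity.

Fix an Abel--Jacobi map $\iota:Y\to J$ and local coordinates at the origin of $J$. Let $\iota_i:Y_i\to J_i$ be the Frobenius twists. Their ultraproduct $\iota^*:Y^*\to J^*$ is the base change of $\iota$ by the embedding $\kappa\to\kappa^*$, $a\mapsto(a^{p^{c_i}})$. Choose a local parameter $z$ on $Y^*$ at $(s_i)$. It is represented by local parameters at the $s_i$. Expansion embeds $R=\kappa^*(Y^*)$ in $L$, and $\tau(R)\subset R[[\varepsilon]]$.

The limit $y$ of the expansions of the $\psi_i$ lies in $V(\kappa^*[[z]])$. It is nonconstant by \eqref{eq:order}.

Up to translation, $\psi_i=\varphi_i\circ\iota_i$ for a homomorphism $\varphi_i:J_i\to A$. Thus
\[
 \psi_i(z+\varepsilon)-\psi_i(z)=\varphi_i\bigl(\iota_i(z+\varepsilon)-\iota_i(z)\bigr).
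\]
Let $\varphi$ be the coefficientwise limit of the expansions of the $\varphi_i$ at the origin. It is a tuple of power series over $\kappa^*$, and passing to the limit gives
\[
 \tau(y)-y=\varphi\bigl(\tau(\iota^*)-\iota^*\bigr).
\]
Since $\iota^*\in J^*(R)$, the local coordinates of $\tau(\iota^*)-\iota^*$ belong to $\varepsilon R[[\varepsilon]]$. Hence $\tau(y)-y\in A(R[[\varepsilon]])$.

By Lemma~\ref{lem:descent}, the locus $Z\subset V_R$ of $y$ over $R$ satisfies $Z_L=W_L+y$ with $W$ defined over $\kappa^*$. If an abelian subvariety $B$ stabilizes $W$, then $y+B\subset V$. Reducing modulo $z$ and applying $(*)$ gives $B=0$. So the stabilizer of $W$ is a finite group scheme, killed by some integer $n\geq1$.

The scheme of translations taking $W$ to $Z$ is defined over $R$. Over $L$, it is the coset of this stabilizer through $y$. Its scheme-theoretic image under multiplication by $n$ is the reduced point $ny$, so $ny\in A(R)$.

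We have obtained a nonconstant morphism $Y^*\to A$ over $\kappa^*$. Representing its coefficients by sequences gives nonconstant morphisms $Y_i\to A$ of bounded degree for almost all $i$. This contradicts Lemma~\ref{lem:twists}.
\end{proof}

\section{Proof of the main theorem}

We return to the surface $S$ and the notation of Section~\ref{sec:curves}. We first prove the upper bound for $\deg x_i$, and then compare it with Lemma~\ref{lem:specialization}.

\subsection{The degree of a generic intersection}

\begin{proposition}\label{prop:upper}
Suppose that $A$ has no factor over $k$. Let $V\subset A$ be geometrically integral of positive dimension, with finite stabilizer, and such that $V-V$ generates $A$. Let $\Gamma\subset A(F)$ be finitely generated, let $(T_i)$ be a horizontal sequence, and let $\gamma_i\in\Gamma\setminus V(F)$. If $x$ is generic in $V$ over $F$, then
\[
 \deg x_i=O(D_id_i)+o(H_id_i).
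\]
\end{proposition}

\begin{proof}
By Section~\ref{sec:curves}, the hypotheses and the conclusion are unaffected by the following three operations. We may take a finite extension of $F$. We may translate $V$ and the $\gamma_i$ by a fixed point, which we adjoin to $\Gamma$. Finally, we may pull back by an isogeny, replacing $\Gamma$ by its inverse image, the $\gamma_i$ by lifts, and $V$ by a component containing the lift of $x$.

Assume that $A[\ell]$ is rational over $F$, and define $E$ and $\kappa$ by \eqref{eq:kappa}. If $\kappa=k$, then Proposition~\ref{prop:height} and Lemma~\ref{lem:genus} give $\deg x_i=O(D_id_i)$.

Suppose from now on that $\kappa\neq k$. Then $\kappa$ contains a nonconstant element $w$ which is separable over $F$. The embedding $F(w)\subset E$ selects a curve above $T_i$ for almost all $i$. Replacing $F$ by $F(w)$, we may assume that
\begin{equation}\label{eq:power}
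 \text{for each $j$, the function $w|_{T_i}$ is a $p^j$th power for almost all $i$.}
\end{equation}
This property survives further finite extensions.

The differentials of a separating transcendence basis of $F/k$ generate $\Omega^1_S$ on a dense open set. One member $z$ of the basis is therefore separating on almost all $T_i$. Thus $z\in F\setminus E^p$. In particular $\kappa\neq\overline F$, so $\kappa=\overline{k(w)}$.

\smallskip
\emph{Descent of $A$.}
The subfield $R=F(w^{1/p^\infty})$ of $E$ is a one-variable function field over a perfect field. Hence $z$ is a $p$-basis of $R$, and $E/R$ is separable. As $\Gamma/p^j\Gamma$ is finite, $x\in\Gamma+p^jA(E)$ for every $j$. The locus of $x$ over $R^{\sep}$ is $V$, because $R/F$ is algebraic. By Lemma~\ref{lem:locus}, the variety $A$ is isogenous to an abelian variety defined over $\kappa$. Pulling back by an isogeny, we may assume that $A$ is defined over $\kappa$.

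\smallskip
\emph{Descent of $V$.}
After a finite extension, we have $F=F_0(Y)$, where $F_0$ is finite over $k(w)$ and $Y/F_0$ is a smooth projective geometrically connected curve. We may assume that $A$ and its $\ell$-torsion points are defined over $F_0$.

Since $d_i\to\infty$, almost every $T_i$ corresponds to a closed point of $Y$ with residue field $k(T_i)$. Choose $t_i\in Y(\kappa)$ above it. Let $p^{e_i}$ be the inseparable degree of $k(T_i)/F_0$. Then $F_0\subset k(T_i)^{p^{e_i}}$, and $e_i\to\infty$ by \eqref{eq:power}.

A local equation of the closed point vanishes to order $p^{e_i}$ at $t_i$. As $x_i\in V(k(T_i))$, it follows that
\begin{equation}\label{eq:contact}
 \text{the order of contact of $\gamma_i$ with $V$ at $t_i$ is at least $p^{e_i}$.}
\end{equation}
The point $(t_i)$ is generic in $Y$ over $\kappa$, because $d_i\to\infty$. The genericity of $x$ gives the remaining hypothesis of Proposition~\ref{prop:fixed}. By its first part, a translate of $V$ is defined over $\kappa$. After translating and enlarging $F_0$ and $F$, we may assume that $V$ is defined over $F_0$. We keep the notation $Y,t_i,e_i$ for the new data, for which \eqref{eq:contact} still holds.

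\smallskip
\emph{The inseparable degree.}
The morphism $\gamma_i:Y\to A$ is nonconstant, since $\gamma_i(t_i)\in V$ and $\gamma_i\notin V(F)$. Write $\gamma_i=\psi_i\circ\Fr^{c_i}$ over $F_0$, where $c_i$ is the exponent. Proposition~\ref{prop:fixed}(2) gives $c_i\to\infty$. By Proposition~\ref{prop:contact} and \eqref{eq:contact},
\begin{equation}\label{eq:ec}
 e_i\leq c_i+O(1).
\end{equation}
The degree of $\gamma_i$ on $Y$ is its Weil height relative to $F/F_0$, so $p^{c_i}\deg\psi_i=O(H_i)$. Lemma~\ref{lem:twists} gives $\deg\psi_i\to\infty$. Putting $q_i=p^{\min(c_i,e_i)}$, we obtain
\begin{equation}\label{eq:q}
 q_i=o(H_i).
\end{equation}

\smallskip
\emph{The height bound.}
Let $T_i'$ be the smooth projective curve with function field $k(T_i)^{q_i}$. It has genus $g_i$. It maps to the smooth projective model $S_0$ of $F_0$ with degree $O(d_i/q_i)$. The point $x_i$ is rational over
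\[
 F_0\cdot k(T_i)^{p^{c_i}}\subset k(T_i').
\]
By \eqref{eq:ec}, the maps $T_i'\to S_0$ have bounded inseparable degree. Hence the field defined by \eqref{eq:kappa} for this generic sequence does not contain $F_0$, and must be $k$.

Proposition~\ref{prop:height} now applies over $S_0$. It shows that $x_i$ has degree $O(g_i+d_i/q_i)$ on $T_i'$. Multiply by $q_i$, and apply Lemma~\ref{lem:genus} to $w$. This gives
\[
 \deg x_i=O(q_ig_i+d_i)=O(D_id_i+q_id_i),
\]
and \eqref{eq:q} completes the proof.
\end{proof}

\subsection{Reduction to a generic intersection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the set in the theorem contains points $t_i$ with $h(t_i)\to\infty$. Choose $S$ to be a model of $C$, and let $T_i$ be the normalization of the closure of $t_i$. The quotient $d_i/[K(t_i):K]$ is a Weil height of $t_i$ for an ample divisor, and $D_i=[K(t_i):k(u)]$. So $(T_i)$ is a horizontal sequence, and there are $\gamma_i\in\Gamma$ with
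\begin{equation}\label{eq:counter}
 D_i=o(d_i),\qquad \gamma_i\notin V(F),\qquad x\in V.
\end{equation}
Consider all data satisfying \eqref{eq:counter} over finite extensions of $F$, where $A$ has no factor over $k$ and $\Gamma$ is finitely generated and constant-free. These two conditions pass to quotients of $A$. Choose such data with $\dim V$ minimal. After a finite extension and passage to a component, $V$ is geometrically integral and has a point $v\in V(F)$. Minimality implies that $x$ is generic in $V$.

By Lemma~\ref{lem:specialization},
\begin{equation}\label{eq:lower}
 H_i\to\infty,\qquad D_i=o(H_i),\qquad H_id_i=O(\deg x_i).
\end{equation}
If $V$ were a point, we would have $\deg x_i=O(d_i)$, contradicting \eqref{eq:lower}. Hence $\dim V\geq1$. If a nonzero abelian subvariety $B$ stabilized $V$, then the images in $A/B$ would satisfy \eqref{eq:counter} with a subvariety of smaller dimension. So $V$ has finite stabilizer.

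Let $A_V$ be the abelian subvariety generated by $V-V$. Almost all $\gamma_i$ lie in $v+A_V$, since otherwise the images in $A/A_V$ would satisfy \eqref{eq:counter} with $V$ replaced by a point. We may therefore apply Proposition~\ref{prop:upper} to $V-v\subset A_V$ and to the points $\gamma_i-v$ of $(\Gamma+\bZ v)\cap A_V(F)$. It gives
\[
 \deg x_i=O(D_id_i)+o(H_id_i)=o(H_id_i),
\]
contrary to \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:curves} and~\ref{cor:multiples}]
For the first corollary, $J(F)$ is finitely generated and constant-free by the Lang--N\'eron theorem \cite{Con06}. Apply Theorem~\ref{thm:main} with $\Gamma=J(F)$ and $V=X$.

For the second, enlarge $K$ so that the data and the smooth normalization $C$ of $X$ are defined over it. Let $\Gamma$ be generated by the morphism $C\to A$. Its composite with every nonzero quotient of $A$ is nonconstant, so $\Gamma$ is constant-free. Theorem~\ref{thm:main} applies.
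\end{proof}

\subsection{Factors over the constant field}\label{sec:examples}

Lemma~\ref{lem:twists} fails for abelian varieties defined over a finite field. Frobenius then produces parameters of unbounded height, for tori as well as for abelian varieties.

\begin{example}
Let $K=k(u)$ and $F=K(t)$. The subgroup of $\Gm^2(F)$ generated by $\gamma=(t+u,t)$ is constant-free in the sense of \cite{AMZ17}. Let $V$ be the curve $x_1-x_2=t$. For $q=p^j$, we have
\[
 (t+u)^q-t^q=u^q.
\]
Thus $\gamma^q\notin V(F)$, but its specialization at $t=u^q$ lies on $V_t$. These parameters have unbounded height.
\end{example}

\begin{example}
Let $\mathcal E$ be an ordinary elliptic curve over $\bF_p$, with Weierstrass coordinate $\xi:\mathcal E\to\bP^1$ of degree two and Frobenius endomorphism $\pi$. Let $K$ be a sufficiently large finite extension of $k(u)$. Obtain $F$ from $K(t)$ by adjoining points $P_1,P_2$ of $\mathcal E$ with $\xi(P_1)=t+u$ and $\xi(P_2)=t$. Put $A=\mathcal E^2$ and $\Gamma=\bZ[\pi]\cdot(P_1,P_2)$.

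The two double covers of the $t$-line have different branch loci, so the signs of $P_1$ and $P_2$ can be changed independently. Therefore $\alpha P_1+\beta P_2$, with $\alpha,\beta\in\End(\mathcal E)$, is constant only if $\alpha=\beta=0$. Hence $\Gamma$ is constant-free.

Let $V$ be the closure of the curve $\xi(x_1)-\xi(x_2)=t$. As in the previous example, $\pi^j(P_1,P_2)$ does not belong to $V(F)$, but it specializes into $V$ above $t=u^{p^j}$. So Theorem~\ref{thm:main} fails without its hypothesis on factors over $k$.
\end{example}

\end{document}
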